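\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\let\emptyset\varnothing

\title[The Brownian model for obstructing primes]
{A short proof of the Brownian model for the primes obstructing rational points}
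\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sofos showed that, for a random member of a family of varieties over $\Q$, the
counting function of the primes $p$ at which there is no $p$-adic point
converges, after normalisation, to Brownian motion. We give a short proof of
this theorem in its full generality. We exchange $p$-adic insolubility for a
congruence modulo $p$, show by one inclusion--exclusion inequality that these
congruences are almost independent in total variation, and apply Donsker's
theorem. No moment asymptotics or tightness estimates are needed, and the
geometric input is proved directly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Obstructing primes in a family of varieties}
A single prime $p$ at which a variety has no $p$-adic point is enough to rule
out rational points. When the variety is drawn at random from a family, these
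primes form a random set, and one would like to know its law.

Throughout, $V$ is a smooth irreducible projective variety over $\Q$ and
$f:V\to\P^n_\Q$ is a dominant morphism whose generic fibre is geometrically
integral. For $x\in\P^n(\Q)$ and $T\geq1$ put
\[
\omega_f(x,T):=\#\{p\leq T: f^{-1}(x)(\Q_p)=\emptyset\}.
\]
We write $H$ for the Weil height, $\Omega_B$ for the set of $x\in\P^n(\Q)$ with
$H(x)\leq B$, and $\bP_B$ for the uniform probability measure on $\Omega_B$.
The frequency of obstructing primes is governed by the following invariant.

\begin{definition}[Loughran--Smeets \cite{LSm}]\label{def:Delta}
For a codimension $1$ point $\eta$ of $\P^n_\Q$, let $I_\eta$ be the set of
irreducible components of multiplicity $1$ of the geometric fibre above $\eta$.
Let $\Gamma_\eta$ be the group of permutations of $I_\eta$ induced by the
absolute Galois group of the residue field of $\eta$, and let $\delta_\eta$ be
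the proportion of elements of $\Gamma_\eta$ that have a fixed point. Set
\[
\Delta(f):=\sum_\eta(1-\delta_\eta).
\]
\end{definition}

\subsection{Convergence to Brownian motion}
When $\Delta(f)\neq0$, Loughran and Sofos \cite{LSo} proved an Erd\H{o}s--Kac
law for the total number of obstructing primes. To record where these primes
lie, one attaches a path to every fibre.

\begin{definition}
For $\Delta(f)\neq0$, $B\geq3$, $x\in\P^n(\Q)$ and $t\in[0,1]$, let
\[
X_B(t,x):=
\frac{\omega_f(x,\exp(\log^tB))-t\Delta(f)\log\log B}{\sqrt{\Delta(f)\log\log B}}.
\]
\end{definition}

The path $X_B(\bullet,x)$ belongs to the space $D$ of right-continuous real
functions on $[0,1]$ with left limits. We give $D$ the Skorohod topology and
denote the Wiener measure on it by $W$. Our aim is a new proof of the main
theorem of \cite{So}.

\begin{theorem}[Sofos {\cite[Th.~1.8]{So}}]\label{thm:main}
Suppose that $\Delta(f)\neq0$. Then every Borel set $A\subset D$ with
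$W(\partial A)=0$ satisfies
\[
\lim_{B\to+\infty}\bP_B\big(x\in\Omega_B:X_B(\bullet,x)\in A\big)=W(A).
\]
\end{theorem}

The corresponding statement for the prime divisors of an integer is due to
Billingsley \cite{Bi74} and Philipp \cite{Ph}. The only earlier proof of
Theorem~\ref{thm:main} known to us is the one in \cite{So}, which follows
Billingsley. It extends the moment estimates of Granville and Soundararajan
\cite{GS} to several ranges of primes, obtains finite-dimensional limits from
the Cram\'er--Wold device and the method of moments, and proves tightness
through a maximal inequality. Its arithmetic input, taken from \cite{LSo}, is an
estimate for the probability that several given primes all obstruct. That
estimate has level of distribution zero, an obstacle emphasised in
\cite[Rem.~2.9]{So} and again by Park and Sofos \cite[\S1.1]{PS}, who compare
exponential moments with those of an independent model.

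\subsection{Outline of the argument}
We never estimate the probability that several primes all obstruct. Consider the
conic $u^2+v^2=mw^2$ and a prime $p\equiv3\pmod4$. The conditions ``there is no
$p$-adic point'' and ``$p\mid m$'' agree unless $p^2\mid m$. In
\S\ref{s:cong} we show that every family behaves in this way: outside an event
of density $O(p^{-2})$, the prime $p$ obstructs exactly when $x\bmod p$ lies in
a certain set $S_p$. As $\sum_pp^{-2}$ converges, we can pass to the conditions
$x\bmod p\in S_p$ one prime at a time, using only linearity of expectation.

The new conditions are congruences, so their joint probabilities are known with
a power saving. In \S\ref{s:model} an elementary inequality turns this into
closeness, in total variation, to independent events. Total variation controls
all events about the path at once, so Theorem~\ref{thm:main} follows from
Donsker's theorem for independent variables.

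Several of the ingredients have antecedents. Approximation in total variation
by independent variables is the Kubilius model \cite{Ku}; see
\cite[Ch.~3]{El} and \cite{Go} for versions that apply to general sequences.
Lemma~\ref{lem:tv} is a crude form of it in the spirit of Brun's pure sieve,
and a related use of Bonferroni inequalities appears in \cite{CJY}.
Lemma~\ref{lem:local} is a counting version of the sparsity criterion
\cite[Th.~2.8]{LSm}, and its proof retains the use of generic smoothness on
strata that is attributed there to Wittenberg. The resulting bounds by
conditions modulo $p$ and $p^2$ already occur in the proof of
\cite[Prop.~3.4]{LSo}. Lemma~\ref{lem:mean} is a variant of
\cite[Th.~1.2]{LSm} and \cite[Prop.~3.6]{LSo}. In place of the Chebotarev
theorem for arithmetic schemes, we prove it by Frobenius's device of counting
orbits on tuples.

No result of \cite{LSm,LSo,So} is assumed. Beyond textbook algebraic geometry
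and weak convergence, we quote only the Lang--Weil estimate, its average over
primes, and Donsker's theorem (Lemmas~\ref{lem:LW}, \ref{lem:serre} and
\ref{lem:donsker}).

\begin{notation}
The letter $p$ denotes a prime, $\mu$ is the M\"obius function and $\bE_B$ is
expectation with respect to $\bP_B$. We abbreviate $\Delta:=\Delta(f)$ and
$L:=\log\log B$, and we take $B$ to be large in terms of $f$. Implied constants
may depend on $f$ and on the choices made in \S\ref{s:Sp}, but not on $B$, $Q$,
$T$, $p$, $t$ or $x$.
\end{notation}

\section{Reduction to congruences}\label{s:cong}

\subsection{Auxiliary results on counting points}
The first two lemmas are standard; for the form of the first, see
\cite[Th.~5.1]{PoSl}.

\begin{lemma}[Lang--Weil \cite{LW}]\label{lem:LW}
Let $Y\to Y'$ be a morphism of schemes of finite type over $\Z$ whose fibres
have dimension at most $d$. For $a\in Y'(\F_p)$, let $m_a$ be the number of
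$d$-dimensional irreducible components of $Y_a$ that are geometrically
irreducible. There is an integer $M$, independent of $p$ and $a$, such that
\[
m_a\leq M\quad\text{and}\quad|\#Y_a(\F_p)-m_ap^d|\leq Mp^{d-1/2}.
\]
\end{lemma}

\begin{lemma}[{\cite[Cor.~7.13]{Se}} and partial summation]\label{lem:serre}
Let $Y$ be a scheme of finite type over $\Z$ such that $Y_\Q$ has $r\geq0$
irreducible components, all of dimension $e$. Then for $T\geq2$,
\[
\sum_{p\leq T}\frac{\#Y(\F_p)}{p^{e+1}}=r\log\log T+O_Y(1).
\]
\end{lemma}

We also need a weak form of \cite[Prop.~2.1]{LSo}, which we prove.

\begin{lemma}\label{lem:equi}
For every integer $Q\geq1$ and every $\Upsilon\subset\P^n(\Z/Q\Z)$,
\[
\bP_B(x\bmod Q\in\Upsilon)=\frac{\#\Upsilon}{\#\P^n(\Z/Q\Z)}
+O\Big(\frac{Q^{n+1}\log B}{B}\Big).
\]
\end{lemma}

\begin{proof}
Choose $x$ by choosing uniformly one of the $\gg B^{n+1}$ primitive integer
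vectors in $[-B,B]^{n+1}$. Such a vector reduces to a class
$\mathbf a\in(\Z/Q\Z)^{n+1}$ with $\gcd(\mathbf a,Q)=1$. By M\"obius inversion,
the number of primitive vectors in this class is
\[
\sum_{\substack{\ell\leq B\\ \gcd(\ell,Q)=1}}\mu(\ell)
\Big(\Big(\frac{2B}{\ell Q}\Big)^{n+1}+O\Big(\frac{B^n}{\ell^n}\Big)\Big).
\]
The main term does not depend on $\mathbf a$ and the error is $O(B^n\log B)$.
So the probabilities of any two classes differ by $O(B^{-1}\log B)$, and each
is within $O(B^{-1}\log B)$ of their common mean. There are at most $Q^{n+1}$
classes, and equally many lie above each point of $\P^n(\Z/Q\Z)$. Summing over
those above $\Upsilon$ gives the result.
\end{proof}

\subsection{The sets $S_p$}\label{s:Sp}
Put $d:=\dim V-n$. By generic smoothness and the hypothesis on the generic
fibre, there is a non-constant square-free form $g\in\Z[x_0,\ldots,x_n]$ such
that $f$ is smooth with geometrically integral fibres above $g\neq0$. Spreading
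out, we find an even integer $N$, a smooth projective model $\cV$ of $V$ over
$\Lambda:=\Z[1/N]$, and an extension $f:\cV\to\P^n_\Lambda$ with the same
property away from
\[
Z:=\{g=0\}\subset\P^n_\Lambda.
\]
Each of the next two proofs replaces $N$ by a multiple.

Let $U\subset\cV$ be the open subscheme on which $f$ is smooth, and let $C$ be
its complement. Thus $U\to\P^n_\Lambda$ has relative dimension $d$, and
$C(\F_p)$ consists of the points of $\cV(\F_p)$ at which the differential of
$f$ is not surjective. For $p\nmid N$ we define
\[
S_p:=\{a\in\P^n(\F_p):U_a(\F_p)=\emptyset\},\qquad
s_p:=\frac{\#S_p}{\#\P^n(\F_p)}.
\]
For $p\mid N$ we set $S_p:=\emptyset$ and $s_p:=0$.

\subsection{Solubility is almost a condition modulo $p$}

\begin{lemma}\label{lem:local}
For every $p\nmid N$ there is a set $E_p\subset\P^n(\Z/p^2\Z)$ with
$\#E_p\ll p^{2n-2}$ such that the following hold for all $x\in\P^n(\Q)$.
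\begin{enumerate}
\item If $x\bmod p\notin S_p$, then $f^{-1}(x)(\Q_p)\neq\emptyset$.
\item If $x\bmod p\in S_p$ and $x\bmod p^2\notin E_p$, then
$f^{-1}(x)(\Q_p)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Hensel's lemma for the smooth morphism $U\to\P^n_\Lambda$. Let
$E_p$ be the image under $f$ of the points of $\cV(\Z/p^2\Z)$ whose reduction
lies in $C(\F_p)$. By properness, a point of $f^{-1}(x)(\Q_p)$ extends to
$\cV(\Z_p)$. If $x\bmod p\in S_p$, its reduction cannot lie in $U$, so
$x\bmod p^2\in E_p$. This proves (2), and it remains to bound $\#E_p$.

By generic smoothness and noetherian induction, $C_\Q$ is a finite union of
smooth irreducible locally closed subvarieties $C_i$, each mapped smoothly by
$f$ to a smooth irreducible locally closed subvariety $Z_i\subset Z_\Q$. After
enlarging $N$, the $C_i$ and $Z_i$ extend to smooth $\Lambda$-schemes with the
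same properties, and the $C_i$ cover $C$. Below, $\dim Z_i$ means the dimension
over $\Q$; it is at most $n-1$, and $\#Z_i(\F_p)\ll p^{\dim Z_i}$.

Recall that on a smooth $\Lambda$-scheme the lifts modulo $p^2$ of an
$\F_p$-point form an affine space over the tangent space at that point. A
morphism induces an affine map on lifts, whose linear part is the differential.

If $\dim Z_i\leq n-2$, then $C_i$ contributes $O(p^{n-2}\cdot p^n)$ points to
$E_p$, since a point of $\P^n(\F_p)$ has $p^n$ lifts.

Now let $\dim Z_i=n-1$, let $v\in C_i(\F_p)$ and put $a:=f(v)$. The image of
$\mathrm df_v$ is a proper subspace of $T_a\P^n$. It contains the hyperplane
$T_aZ_i$ because $C_i\to Z_i$ is smooth, so it equals $T_aZ_i$. Hence $f$ maps
the lifts of $v$ onto an affine hyperplane with direction $T_aZ_i$. The lifts
of $a$ in $Z_i$ form a hyperplane with the same direction. The two meet, since
$v$ has a lift in $C_i$, and therefore they coincide. So the contribution of
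$C_i$ lies in $Z_i(\Z/p^2\Z)$, which has $O(p^{n-1}\cdot p^{n-1})$ elements.
\end{proof}

\subsection{The average of $s_p$}

\begin{lemma}\label{lem:mean}
We have $S_p\subset Z(\F_p)$ and $s_p\ll1/p$. Moreover, for $T\geq2$,
\[
\sum_{p\leq T}s_p=\Delta\log\log T+O(1).
\]
\end{lemma}

\begin{proof}
Let $\eta$ range over the generic points of $Z_\Q$. The fibres above all other
codimension $1$ points are geometrically integral, so these points contribute
nothing to $\Delta$. Take $m_a$ and $M$ from Lemma~\ref{lem:LW} for
$U\to\P^n_\Lambda$. We may assume that $M\geq\#I_\eta$ for all $\eta$, and that
every prime up to $M^2$ divides $N$.

Let $p\nmid N$. If $m_a\geq1$, then $U_a(\F_p)\neq\emptyset$ by
Lemma~\ref{lem:LW}. Conversely, $U_a$ is smooth, so a component containing a
rational point is geometrically irreducible. Thus $S_p=\{a:m_a=0\}$. Since
$m_a=1$ outside $Z$, the first two claims follow.

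The polynomial
\[
F(u):=\prod_{i=1}^M\Big(1-\frac ui\Big)=\sum_{j=0}^Mc_ju^j
\]
equals $1$ at $0$ and vanishes at $1,\ldots,M$. Let $Y_j$ be the $j$-fold fibre
power of $f^{-1}(Z)\cap U$ over $Z$, with $Y_0=Z$. By Lemma~\ref{lem:LW} we
have $m_a^j=p^{-jd}\#U_a(\F_p)^j+O(p^{-1/2})$, whence
\begin{equation}\label{eq:powers}
s_p=\frac1{\#\P^n(\F_p)}\sum_{a\in Z(\F_p)}F(m_a)
=\sum_{j=0}^Mc_j\frac{\#Y_j(\F_p)}{p^{n+jd}}+O(p^{-3/2}).
\end{equation}

The morphism $Y_j\to Z$ is smooth of relative dimension $jd$. Hence the
irreducible components of $(Y_j)_\Q$ have dimension $n-1+jd$, and they
correspond to those of the fibres $U_\eta^j$. The local ring at $\eta$ is a
discrete valuation ring and $V$ is integral, so $f$ is flat above $\eta$.
Therefore $U_\eta$ is the smooth locus of $f^{-1}(\eta)$, and its set of
geometric irreducible components is $I_\eta$. It follows that the irreducible
components of $U_\eta^j$ correspond to the orbits of $\Gamma_\eta$ on
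$I_\eta^j$. By Burnside's lemma, $(Y_j)_\Q$ has
\[
r_j=\sum_\eta\frac1{\#\Gamma_\eta}\sum_{\gamma\in\Gamma_\eta}\fix(\gamma)^j
\]
irreducible components, where $\fix(\gamma)$ is the number of fixed points of
$\gamma$ and $0^0=1$. Summing \eqref{eq:powers} with Lemma~\ref{lem:serre}
gives the desired estimate, because
\[
\sum_{j=0}^Mc_jr_j
=\sum_\eta\frac1{\#\Gamma_\eta}\sum_{\gamma\in\Gamma_\eta}F(\fix(\gamma))
=\sum_\eta(1-\delta_\eta)=\Delta.\qedhere
\]
\end{proof}

\section{Modelling by independent primes}\label{s:model}

From now on $\Delta\neq0$. Put $y:=B^{1/L^3}$, so that
$\log\log y=L-3\log L$. We compare three random sets of primes. For
$x\in\Omega_B$, the first two are
\[
\Theta(x):=\{p\leq B:f^{-1}(x)(\Q_p)=\emptyset\},\qquad
R(x):=\{p\leq y:x\bmod p\in S_p\}.
\]
The third, $R'$, contains each prime $p\leq y$ independently with probability
$s_p$. Proposition~\ref{prop:close} compares $\Theta$ with $R$, and
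Proposition~\ref{prop:indep} compares $R$ with $R'$. Together they give
Theorem~\ref{thm:main} in \S\ref{s:proof}.

\subsection{Auxiliary results on random variables}
We use Donsker's theorem in the following form. It is a special case of
Prokhorov's version under the Lindeberg condition \cite{Pr}; for the
formulation with step functions, see \cite[\S3]{McL}.

\begin{lemma}[Donsker--Prokhorov]\label{lem:donsker}
For each $B$, let $(\zeta_i)$ be a finite family of independent random
variables of mean $0$, and let $t_i\in(0,1]$ be given times. Suppose that
$|\zeta_i|\leq\varepsilon_B$ for constants $\varepsilon_B\to0$, and that
$\sum_{t_i\leq t}\Var(\zeta_i)\to t$ for each $t\in[0,1]$ as $B\to+\infty$.
Then the random function $t\mapsto\sum_{t_i\leq t}\zeta_i$ converges in
distribution to $W$ in $D$.
\end{lemma}

The next inequality controls the law of a random set by the probabilities that
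it contains given small sets.

\begin{lemma}\label{lem:tv}
Let $R_1,R_2$ be random subsets of a finite set, let $\cF$ be any family of
subsets, and let $k\geq1$ be an integer. Then
\[
|\bP(R_1\in\cF)-\bP(R_2\in\cF)|\leq
3^k\sum_{\#J\leq k}|\bP(J\subset R_1)-\bP(J\subset R_2)|
+2\cdot3^k\sum_{\#J=k}\bP(J\subset R_2).
\]
\end{lemma}

\begin{proof}
By inclusion--exclusion,
\[
\mathbf 1_\cF(K)=\sum_{J\subset K}b_J,\quad\text{where}\quad
b_J:=\sum_{J'\subset J}(-1)^{\#(J\setminus J')}\mathbf 1_\cF(J'),\quad
|b_J|\leq2^{\#J}.
\]
Let $G(K)$ be the part of the first sum with $\#J<k$. We claim that
\begin{equation}\label{eq:brun}
|\mathbf 1_\cF(K)-G(K)|\leq3^k\binom{\#K}{k}.
\end{equation}
If $\#K<k$, both sides vanish. Otherwise every $J$ occurring in $G(K)$ lies in
some $k$-element subset of $K$, so
\[
|G(K)|\leq\binom{\#K}{k}\sum_{j<k}\binom kj2^j=\binom{\#K}{k}(3^k-2^k),
\]
and \eqref{eq:brun} follows. Taking expectations at $K=R_1$ and $K=R_2$ bounds
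the left side of the lemma by
\[
\sum_{\#J<k}2^{\#J}|\bP(J\subset R_1)-\bP(J\subset R_2)|
+3^k\sum_{\#J=k}\big(\bP(J\subset R_1)+\bP(J\subset R_2)\big),
\]
which is at most the right side.
\end{proof}

\subsection{From solubility to congruences}

\begin{proposition}\label{prop:close}
The symmetric difference of $\Theta$ and $R$ satisfies
$\bE_B\,\#(\Theta\bigtriangleup R)\ll\log L$.
\end{proposition}

\begin{proof}
The primes dividing $N$ contribute $O(1)$. Put $z:=B^{1/(2n+4)}$ and split the
other primes $p\in\Theta(x)\bigtriangleup R(x)$ into three ranges.

If $p\leq y$, then $x\bmod p^2\in E_p$ by Lemma~\ref{lem:local}. If
$y<p\leq z$, then $x\bmod p\in S_p$ by the same lemma. By
Lemmas~\ref{lem:equi} and~\ref{lem:mean}, these two ranges contribute
\[
\ll\sum_{p\leq y}\frac1{p^2}+\sum_{y<p\leq z}s_p
+\sum_{p\leq z}\frac{p^{2n+2}\log B}{B}\ll\log L.
\]

If $z<p\leq B$, then $x\bmod p\in S_p\subset Z(\F_p)$. So $p$ divides
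$g(\mathbf x)$, where $\mathbf x$ is a primitive vector representing $x$. Since
$g(\mathbf x)\ll B^{\deg g}$, there are $O(1)$ such primes unless
$g(\mathbf x)=0$. That event has probability $O(1/B)$, and on it there are at
most $B$ such primes. Hence this range contributes $O(1)$.
\end{proof}

\subsection{From congruences to independence}

\begin{proposition}\label{prop:indep}
As $B\to+\infty$, we have $\bP_B(R\in\cF)-\bP(R'\in\cF)\to0$ uniformly over all
families $\cF$ of sets of primes.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:tv} to $R$ and $R'$ with $k:=\lceil L^2\rceil$. Both $3^k$
and $y^k$ are $B^{o(1)}$. A set $J$ of at most $k$ primes up to $y$ is
determined by its product $Q\leq y^k$. By Lemma~\ref{lem:equi} and the Chinese
remainder theorem,
\[
\bP_B(J\subset R)=\prod_{p\in J}s_p+O\Big(\frac{Q^{n+1}\log B}{B}\Big)
=\bP(J\subset R')+O\Big(\frac{Q^{n+1}\log B}{B}\Big).
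\]
So the first term in Lemma~\ref{lem:tv} is
$\ll3^ky^{k(n+2)}B^{-1}\log B=B^{-1+o(1)}$. Since $k!\geq(k/\mathrm e)^k$, the
second is at most
\[
\frac2{k!}\Big(3\sum_{p\leq y}s_p\Big)^k
\leq2\Big(\frac{3\mathrm e}{k}\sum_{p\leq y}s_p\Big)^k.
\]
This tends to $0$, because $\sum_{p\leq y}s_p\ll L$ and $k\geq L^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{s:proof}
To a finite set $K$ of primes attach the path $\Phi(K)\in D$ given by
\[
\Phi(K)(t):=\frac{\#\{p\in K:p\leq\exp(\log^tB)\}-t\Delta L}{\sqrt{\Delta L}}.
\]
Since $\exp(\log^tB)\leq B$, we have $X_B(\bullet,x)=\Phi(\Theta(x))$. We shall
use twice that a perturbation tending to $0$ in probability in the uniform norm
does not affect convergence in distribution in $D$. This is
\cite[Th.~3.1]{Bi99}, as the uniform distance dominates the Skorohod distance.

We begin with $R'$. Recall that $s_2=0$. For $3\leq p\leq y$ put
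\[
\zeta_p:=\frac{\mathbf 1_{p\in R'}-s_p}{\sqrt{\Delta L}},\qquad
t_p:=\frac{\log\log p}{L}\in(0,1],
\]
so that $t_p\leq t$ if and only if $p\leq\exp(\log^tB)$. By
Lemma~\ref{lem:mean}, uniformly for $t\in[0,1]$,
\begin{equation}\label{eq:centre}
\sum_{t_p\leq t}s_p=\Delta\min\{tL,\,L-3\log L\}+O(1)=t\Delta L+O(\log L).
\end{equation}
We have $|\zeta_p|\leq(\Delta L)^{-1/2}$ and
$\Var(\zeta_p)=(s_p-s_p^2)/(\Delta L)$, and $\sum_ps_p^2$ converges. So
Lemma~\ref{lem:donsker} applies. By \eqref{eq:centre}, the path $\Phi(R')$
differs from $t\mapsto\sum_{t_p\leq t}\zeta_p$ by $O(L^{-1/2}\log L)$ in the
uniform norm. Hence $\Phi(R')$ converges in distribution to $W$.

Proposition~\ref{prop:indep}, applied to the families $\{K:\Phi(K)\in A\}$,
shows that $\Phi(R)$ also converges in distribution to $W$. Finally,
Proposition~\ref{prop:close} gives
\[
\bE_B\sup_{0\leq t\leq1}\big|\Phi(\Theta)(t)-\Phi(R)(t)\big|
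\leq\frac{\bE_B\,\#(\Theta\bigtriangleup R)}{\sqrt{\Delta L}}
\ll\frac{\log L}{\sqrt L}.
\]
By Markov's inequality the supremum tends to $0$ in probability. Therefore
$X_B=\Phi(\Theta)$ converges in distribution to $W$. By the portmanteau theorem
\cite[Th.~2.1]{Bi99}, this is the assertion of Theorem~\ref{thm:main}.\qed

\end{document}
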